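# Optimal equational characterizations of the core inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rakić, Dinčić and Djordjević characterized the core inverse in a ring with involution by five equations, and Xu, Chen and Zhang reduced the number to three. We show that the two equations $xa^2=a$ and $(ax)^*x=x$ suffice. This system is optimal in the number of equations and in their degrees, and it is the unique shortest pair of word equations. In $C^*$-algebras we give a single defining equation of degree four and prove that degree three is impossible. We also determine all linear equations $a=uzv$, with $u,v$ words in $a,a^*$, whose solvability is equivalent to core invertibility.

## 1. Introduction

Rings are unital, and a $*$-ring or $*$-semigroup is one with an involution.

### Previous results

The core inverse of a complex matrix was introduced by Baksalary and Trenkler [1]. Rakić, Dinčić and Djordjević [7] extended it to $*$-rings: $x=a^{\circledast}$ means $axa=a$, $xR=aR$ and $Rx=Ra^*$. Their main theorem [7, Theorem 2.14] shows that $a^{\circledast}$ is unique and is characterized by
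$$axa=a,\quad xax=x,\quad (ax)^*=ax,\quad xa^2=a,\quad ax^2=x. \tag{1}$$
We call $(a,x)$ a *core pair* if (1) holds. In a $*$-semigroup we take (1) as the definition of $x=a^{\circledast}$.

The best improvements known to me are the following.

* **Equations.** Xu, Chen and Zhang [10, Theorem 3.1] proved that the last three equations in (1) suffice. Wang and Liu [9] gave another three-equation system for complex matrices of index at most one, which [10] extends to Dedekind-finite rings. The later pseudo core inverse [3] and $w$-core inverse [11] are also defined by three equations.
* **Existence.** By [10, Theorem 2.6] and [4], $a$ is core invertible if and only if $a\in a^2R\cap Ra^2\cap Ra^*a$. Li and Chen [5, Theorem 2.10] reduced these three linear conditions to two: $a\in R(a^*)^na\cap Ra^n$, for any fixed $n\ge2$.

### New results

A system of equations *defines the core inverse in $R$* if its solutions $(a,x)\in R\times R$ are exactly the core pairs. In particular, it must have no solution $x$ when $a$ is not core invertible.

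A *polynomial equation* is $f=0$, where $f$ is a noncommutative polynomial in $a,a^*,x,x^*$. Coefficients are integers for rings and complex numbers for $C^*$-algebras, and degree means total degree. A *word equation* is an equality of two nonempty words in these four letters.

**Theorem A.**

1. In every $*$-semigroup, $x=a^{\circledast}$ if and only if
$$xa^2=a,\qquad x^*a^*x=x. \tag{2}$$
2. Every system of polynomial equations that defines the core inverse in all $*$-rings contains at least two equations of degree at least three.
3. Every pair of word equations that defines the core inverse in all $*$-rings has at least eight letters in total. The only such pair with eight letters is (2), up to reordering the equations, exchanging the sides of an equation, and applying $*$ to an equation.

Theorem 3.1 below also decides, for each of the $2^9$ subsets of a natural list of nine equations containing (1) and (2), whether it defines the core inverse.

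In a $C^*$-algebra, equations can be merged by taking a sum of Hermitian squares. Applied to (1) or (2), this gives one equation of degree six. The minimal degree is smaller.

**Theorem B.** Let $\mathcal A$ be a nonzero unital $C^*$-algebra, for example $M_n(\mathbb C)$ or $B(\mathcal H)$, and let $\omega=1+i$.

1. For $a,x\in\mathcal A$ put $h=aa^*+xx^*+x^*x$. Then $x=a^{\circledast}$ if and only if
$$(ax+\omega xa)\,h+h\,(ax-\omega xa)^*=2\omega h. \tag{3}$$
2. No single polynomial equation of degree at most three defines the core inverse in $\mathcal A$.

For existence, one linear equation is enough in every $*$-ring.

**Theorem C.** Let $u,v$ be possibly empty words in $a,a^*$. The equivalence
$$a\text{ is core invertible}\iff a\in uRv$$
holds for all elements $a$ of all $*$-rings $R$ if and only if
$$u=a^j,\qquad v=(a^*)^ka^l,\qquad k\ge1,\quad l\ge2,\quad\text{and}\quad (j\ge2\ \text{ or }\ k>l). \tag{4}$$
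In that case, if $a=uzv$, then $a^{\circledast}=yay$ with $y=a^{j+l-2}z(a^*)^k$.

The shortest criteria of this form are therefore $a\in R(a^*)^3a^2$ and $a\in a^2Ra^*a^2$.

Section 6 gives corresponding reductions for the dual core, $w$-core, pseudo core and Moore–Penrose inverses.

The device of absorbing a symmetry condition into another equation goes back to Penrose [6]. The identity $x=x^*a^*x$ is a known consequence of (1); see the proof of [3, Theorem 2.10]. The point of Theorem A(1) is the converse.

**Notation.** Throughout, $p=ax$ and $q=xa$. We write $V$ for the unilateral shift on $\ell^2$, so $V^*V=1\ne VV^*$. We also use the real matrices
$$E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad J=\begin{pmatrix}1&1\\0&0\end{pmatrix},$$
with transposition as the involution.

## 2. Two equations: proof of Theorem A(1) and A(2)

**Proof of A(1).** If (1) holds, then $p^*x=px=x$, so (2) holds.

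Conversely, assume $xa^2=a$ and $p^*x=x$. Then
$$p^*a=p^*xa^2=xa^2=a.$$
Right multiplication by $x$ gives $p^*p=p$, so $p=p^*$. Hence $axa=p^*a=a$ and $ax^2=p^*x=x$. Finally,
$$xax=xa(ax^2)=(xa^2)x^2=ax^2=x.\qquad\square$$

**Proof of A(2).** Take $R=\mathbb C$ with the *identity* involution. Its core pairs form the set
$$Z=\{(0,0)\}\cup\{(s,t)\in\mathbb C^2: st=1\}.$$
An equation $f=0$ of the system becomes $\tilde f(s,t)=0$, where $\tilde f$ is a commutative polynomial of degree at most $\deg f$. Since $\tilde f$ vanishes on $Z$, we have $\tilde f=(st-1)g$ with $g(0,0)=0$. Thus $\tilde f=0$ whenever $\deg f\le2$.

If at most one equation had degree at least three, then $Z$ would be the zero set of one polynomial in two complex variables. Such a zero set has no isolated points, but the origin is isolated in $Z$. $\square$

## 3. Classification of short systems

Consider the following nine equations:
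$$\begin{array}{lll}
\mathrm A_1:\ pa=a, & \mathrm A_2:\ qa=a, & \mathrm A_3:\ p^*a=a,\\
\mathrm X_1:\ xp=x, & \mathrm X_2:\ px=x, & \mathrm X_3:\ xp^*=x,\\
\mathrm X_4:\ p^*x=x, & \mathrm X_5:\ xq^*=x, & \mathrm H:\ p^*=p.
\end{array}$$
System (1) is $\{\mathrm A_1,\mathrm X_1,\mathrm H,\mathrm A_2,\mathrm X_2\}$, and system (2) is $\{\mathrm A_2,\mathrm X_4\}$.

Every core pair satisfies all nine equations. Only $\mathrm X_5$ needs an argument. We have $qp=xa^2x=p$, hence $pq^*=p$, and so $xq^*=xpq^*=xp=x$.

Direct substitution gives the following table. Its last column lists exactly those of the nine equations that fail. Shift examples of this kind are also used in [10].

| $(a,x)$ | $(p,q)$ | Equations that fail |
|---|---|---|
| $(1,0)$ | $(0,0)$ | $F_1=\{\mathrm A_1,\mathrm A_2,\mathrm A_3\}$ |
| $(V,V^*)$ | $(VV^*,1)$ | $F_2=\{\mathrm X_2,\mathrm X_4\}$ |
| $(V^*,V)$ | $(1,VV^*)$ | $F_3=\{\mathrm A_2,\mathrm X_5\}$ |
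| $(J,J)$ | $(J,J)$ | $F_4=\{\mathrm A_3,\mathrm X_3,\mathrm X_4,\mathrm X_5,\mathrm H\}$ |
| $(J^*,E)$ | $(J^*,E)$ | $F_5=\{\mathrm A_2,\mathrm A_3,\mathrm X_2,\mathrm X_3,\mathrm H\}$ |

**Theorem 3.1.** A subset $\Sigma$ of the nine equations defines the core inverse in all $*$-rings if and only if it meets each of $F_1,\dots,F_5$. In that case it also defines the core inverse in all $*$-semigroups.

**Proof.** None of the five pairs in the table is a core pair, so the condition is necessary.

For sufficiency, we first record three implications.

* (a) Each of $\mathrm A_3$ and $\mathrm X_3$ implies $\mathrm H$. Indeed, they give $p^*p=p$ and $pp^*=p$, respectively.
* (b) $\mathrm X_5$ implies $qp^*=p^*$. To see this, multiply on the left by $a$ and apply $*$.
* (c) $\mathrm X_2$ and $\mathrm X_5$ together imply $\mathrm H$. Indeed, $\mathrm X_2$ gives $pq=q$, so by (b) we have $pp^*=pqp^*=qp^*=p^*$.

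Suppose that $\Sigma$ meets every $F_r$ and that $(a,x)$ satisfies $\Sigma$. By Theorem A(1), it suffices to derive $\mathrm A_2$ and $\mathrm X_4$.

*Case 1: $\mathrm A_2\in\Sigma$.* If $\mathrm X_4\in\Sigma$, we are done. Otherwise $F_2$ forces $\mathrm X_2\in\Sigma$, and $F_4$ forces $\Sigma$ to contain one of $\mathrm A_3,\mathrm X_3,\mathrm X_5,\mathrm H$. By (a) and (c), $\mathrm H$ holds. Then $\mathrm X_2$ gives $\mathrm X_4$.

*Case 2: $\mathrm A_2\notin\Sigma$.* Now $F_3$ forces $\mathrm X_5\in\Sigma$, and $F_5$ forces $\Sigma$ to contain one of $\mathrm A_3,\mathrm X_2,\mathrm X_3,\mathrm H$. Again $\mathrm H$ holds. Since $\Sigma$ meets $F_1$ and $F_2$, we obtain $pa=a$ and $\mathrm X_4$. By (b), $qp=p$. Hence $qa=qpa=pa=a$. $\square$

**Proof of Theorem A(3).** Suppose that two word equations define the core inverse in all $*$-rings.

*Step 1: the shape of the equations.* Consider $\mathbb Q[\varepsilon]/(\varepsilon^2)$ with the identity involution. The pair $(\varepsilon,0)$ is not a core pair. At this pair the words $a$ and $a^*$ take the value $\varepsilon$, and all other words vanish. Hence one equation has exactly one side in $\{a,a^*\}$. After the permitted operations it reads $a=u$, with $u\notin\{a,a^*\}$.

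The pair $(0,\varepsilon)$ shows in the same way that one equation reads $x=v$, with $v\notin\{x,x^*\}$.

*Step 2: their lengths.* The matrix $g=\begin{pmatrix}1&2\\0&1\end{pmatrix}$ and its transpose freely generate a free group [8], and $(g,g^{-1})$ is a core pair. Therefore $u$ reduces to $a$, and $v$ reduces to $x$, by deleting factors from the set
$$\{ax,\ xa,\ x^*a^*,\ a^*x^*\}=\{p,q,p^*,q^*\}.$$
So $u$ and $v$ have length at least three. In particular, $a=u$ and $x=v$ come from different equations of the pair, and there are at least eight letters.

*Step 3: equality.* Suppose there are exactly eight letters. Then $u\in\{ca,ac\}$ and $v\in\{dx,xd\}$ for some $c,d\in\{p,q,p^*,q^*\}$. At the core pair $(a,x)=(J,E)$ we have $p=E$ and $q=J$. There
$$q^*a=J^*J,\qquad ap=ap^*=E,\qquad aq^*=2E$$
all differ from $a$, while $xq=J$ and $q^*x=J^*$ differ from $x$. These words are excluded.

Since $aq=pa$ and $qx=xp$ as words, the pair consists of one equation $\mathrm A_r$ and one equation $\mathrm X_s$. Apply Theorem 3.1. The set $F_2$ gives $s\in\{2,4\}$, then $F_3$ gives $r=2$, and then $F_4$ gives $s=4$. $\square$

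## 4. One equation in $C^*$-algebras: proof of Theorem B

We use two standard facts about bounded operators between Hilbert spaces.

* Douglas's lemma [2]: if $AA^*\le BB^*$, then $A=BC$ for some bounded $C$.
* For $\alpha:N\to M$ and $\xi:M\to N$, the spectra of $\alpha\xi$ and $\xi\alpha$ have the same nonzero points.

The idea is to force suitable transforms of $ax$ and $xa$ to be normal, with spectra on two different lines through $1$.

**Lemma 4.1.** Let $a,x,h,k\in B(\mathcal H)$ satisfy $aa^*\le h$ and $xx^*\le k$. Then
$$(p-1)h+h(p-1)^*+\omega(q-1)k-\bar\omega\,k(q-1)^*=0 \tag{5}$$
if and only if $(p-1)h=0$ and $(q-1)k=0$.

**Proof.** The "if" direction is clear. Assume (5). The sum of its first two terms is Hermitian, and the sum of its last two terms is skew-Hermitian. Hence both sums vanish.

Let $M$ and $N$ be the closures of the ranges of $h$ and $k$. Define
$$s=h^{1/2}|_M:M\to\mathcal H,\qquad t=k^{1/2}|_N:N\to\mathcal H.$$
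Then $ss^*=h$ and $tt^*=k$. The operators $s,t$ are injective, so $s^*,t^*$ have dense range.

By Douglas's lemma, $a=sc$ and $x=td$ for bounded operators $c:\mathcal H\to M$ and $d:\mathcal H\to N$. Put
$$\alpha=ct:N\to M,\qquad \xi=ds:M\to N.$$
Then $at=s\alpha$ and $xs=t\xi$. With $U=\alpha\xi-1_M$ and $W=\omega(\xi\alpha-1_N)$, this gives
$$(p-1)h=sUs^*,\qquad \omega(q-1)k=tWt^*. \tag{6}$$
The two vanishing sums are therefore $s(U+U^*)s^*$ and $t(W-W^*)t^*$. Injectivity and density give $U^*=-U$ and $W^*=W$. Consequently
$$\sigma(\alpha\xi)\subseteq1+i\mathbb R,\qquad \sigma(\xi\alpha)\subseteq 1+(1-i)\mathbb R.$$

Neither line contains $0$, so the two spectra coincide. The lines meet only at $1$, so both spectra are contained in $\{1\}$. Thus $U$ and $W$ are normal operators with spectrum contained in $\{0\}$, and hence $U=0$ and $W=0$. Now apply (6). $\square$

We will also use the elementary implication
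$$T\sum_r b_rb_r^*=0\quad\Longrightarrow\quad Tb_r=0\ \text{ for all } r. \tag{7}$$
It follows by multiplying on the right by $T^*$, which gives a vanishing sum of positive operators.

**Proof of B(1).** Represent $\mathcal A$ faithfully and unitally on a Hilbert space. Since $2+\omega-\bar\omega=2\omega$, equation (3) is equation (5) with $k=h$. By Lemma 4.1 and (7), it is equivalent to
$$pb=b=qb\qquad\text{for } b\in\{a,x,x^*\}.$$
Up to taking adjoints, these six equations are $\mathrm A_1,\mathrm A_2,\mathrm X_2,\mathrm X_1,\mathrm X_3,\mathrm X_5$. They define the core inverse by Theorem 3.1. $\square$

**Proof of B(2).** Suppose that $f=0$ defines the core inverse in $\mathcal A$ and that $\deg f\le3$. Restrict to scalars $a,x\in\mathbb C$. Then $f$ becomes a commutative polynomial in $a,x,\bar a,\bar x$ whose zero set is
$$Z=\{(0,0)\}\cup\{ax=1\}.$$

Rewrite each monomial of the form $ax\,m$ as $(ax-1)m+m$, and treat monomials $\bar a\bar x\,m$ likewise. In both cases $\deg m\le1$. This gives
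$$f=(ax-1)L_1+(\bar a\bar x-1)L_2+r,$$
where $\deg L_1,\deg L_2\le1$ and no monomial of $r$ is divisible by $ax$ or by $\bar a\bar x$.

The polynomial $r$ vanishes when $x=a^{-1}$. Under this substitution its monomials become distinct functions $a^\mu\bar a^\nu$ with $\mu,\nu\in\mathbb Z$. These functions are linearly independent on $\mathbb C\setminus\{0\}$, so $r=0$.

Put $L=L_1+L_2$. Since $f(0,0)=0$, the map $L$ is real-linear, and $f(a,0)=-L(a,0)$. For $a\ne0$ we have $(a,0)\notin Z$. Thus $a\mapsto f(a,0)$ is an injective, hence invertible, real-linear map $\mathbb C\to\mathbb C$.

This map is the partial derivative of $f$ in the variable $a\in\mathbb R^2$ at the origin. By the real implicit function theorem, for every small $x$ there is $a(x)$ with $f(a(x),x)=0$, and $a(x)\to0$ as $x\to0$. This is impossible because the origin is isolated in $Z$. $\square$

**Remark 4.2.** For complex matrices there is a simpler quartic equation:
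$$(aa^*+xx^*)\,ax=aa^*+xx^*.$$
By (7) applied to its adjoint, it is equivalent to $\{\mathrm A_3,\mathrm X_4\}$, and hence to $\{\mathrm A_1,\mathrm X_2,\mathrm H\}$. The latter system defines the core inverse in Dedekind-finite rings [10, Section 3]. For operators this equation is insufficient, since $(V^*,V)$ satisfies it. Equation (3) needs no finiteness assumption.

## 5. One linear equation: proof of Theorem C

We use two classical facts; see [4].

First, if $a\in a^2R\cap Ra^2$, then $a$ has a group inverse $a^\#$. This means that $aa^\#a=a$, $a^\#aa^\#=a^\#$ and $aa^\#=a^\#a$.

Second,
$$e\in Rb^*\ \text{ and }\ eb=b\quad\Longrightarrow\quad e=e^*. \tag{8}$$
Indeed, $e^*\in bR$, so $ee^*=e^*$, and $ee^*$ is Hermitian. Our use of (8) to raise the power of $a$ follows [5, Proposition 2.9] and [3, Theorem 2.12].

### The words (4) give a criterion

Suppose that $x=a^{\circledast}$. By (1) and induction, $a^nx^n=p$ and $x^na^{n+1}=a$ for $n\ge1$. Take $z=x^{j+l-1}(x^*)^k$. Then
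$$a^jz(a^*)^ka^l=a^jx^{j+l-1}p^*a^l=a^jx^{j+l-1}a^l=a^jx^ja=a.$$

Conversely, suppose that $a=s(a^*)^ka^l$ with $s=a^jz$. Put
$$y=a^{l-2}s(a^*)^k,\qquad e=ay.$$
Then
$$ya^l=a^{l-1},\qquad ea^l=a^l,\qquad e\in R(a^*)^k.$$

We first show that $a^\#$ exists. Since $l\ge2$, we have $a\in Ra^2$. If $j\ge2$, then also $a\in a^2R$. If instead $k>l$, then (8) with $b=a^l$ gives $e=e^*\in a^kR$. Hence $a^l=ea^l=a^{l+1}t$ for some $t\in R$. Left multiplication by $s(a^*)^k$ gives $a=a^2t$. So $a^\#$ exists in both cases.

Multiply $ya^l=a^{l-1}$ on the right by $(a^\#)^{l-1}$. This gives $ya=aa^\#$, and hence $ea=a$. Since $k\ge1$, (8) with $b=a$ gives $e=e^*$.

Now let $x=yay=aa^\#y$. Then $ax=ay=e$, and
$$xa^2=aa^\#(ya)a=a,\qquad (ax)^*x=eaa^\#y=aa^\#y=x.$$
By Theorem A(1), $x=a^{\circledast}$.

### No other words give a criterion

Assume that the equivalence in Theorem C holds in all $*$-rings. In $R=M_2(\mathbb C)$, with *transposition* as the involution, consider the matrix
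$$b=\begin{pmatrix}1&i\\0&0\end{pmatrix},$$
which also appears in [3, 5]. It is idempotent and has core inverse $E$. Moreover,
$$bb^*=0,\qquad b\notin b^*R,\qquad b\notin Rb^*.$$
Taking $a=b$ shows that neither $u$ nor $v$ contains the factor $aa^*$, that $u$ does not begin with $a^*$, and that $v$ does not end with $a^*$. Therefore $u=a^j$ and $v=(a^*)^ka^l$, where $l\ge1$ if $k\ge1$. It remains to exclude three cases.

*The case $k=0$.* The nonzero idempotent $a=b^*$ satisfies $a=uav$. It is not core invertible, because $a^*a=0$ and $\mathrm A_3$ would give $a=x^*a^*a=0$.

*The case $l=1$.* Take $a=V^*$, so that $aa^*=1$. Then $a=uzv$ with $z=(a^*)^ja^k$. But $a$ is not core invertible: $xa^2=a$ would give $xa=1$, whereas $V^*$ is not injective.

*The case $j\le1$ and $k\le l$.* Take $a=V$, so that $a^*a=1$. Then $a=uzv$ with $z=a^{1-j}(a^*)^{l-k}$. But $a$ is not core invertible: (1) would give $a=a^2x^2a$, hence $1=ax^2a$, whereas $V$ is not surjective.

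Thus (4) holds. $\square$

## 6. Related inverses

The following definitions are standard.

* $x$ is the *dual core inverse* of $a$ if $x^*=(a^*)^{\circledast}$ [7].
* $x$ is the *$w$-core inverse* of $a$ if $xawa=a$, $awx^2=x$ and $(awx)^*=awx$ [11].
* $x$ is the *pseudo core inverse* of $a$, with index at most $m\ge1$, if $xa^{m+1}=a^m$, $ax^2=x$ and $(ax)^*=ax$ [3]. For complex matrices this is the core-EP inverse.

**Proposition 6.1.** In every $*$-semigroup, these inverses are characterized by the following pairs of equations.

1. Dual core inverse: $a^2x=a$ and $x(xa)^*=x$.
2. $w$-core inverse: $xawa=a$ and $(awx)^*x=x$.
3. Pseudo core inverse with index at most $m$: $xa^{m+1}=a^m$ and $ax^2(ax)^*=x$.

In none of these cases does one polynomial equation suffice in all $*$-rings.

**Proof.** Part 1 is Theorem A(1) applied to $(a^*,x^*)$.

For part 2, put $e=awx$. The two equations give $e^*a=e^*xawa=xawa=a$. Hence $e^*e=e$, so $e=e^*$ and $awx^2=ex=x$. The converse is immediate.

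For part 3, both the three-equation and the two-equation system give $x=axy$ for some $y$, namely $y=x$ or $y=xp^*$. Iterating gives $x=a^mxy^m$. Therefore
$$xax=xa^{m+1}xy^m=a^mxy^m=x,$$
so $xp=x$ and $p^2=p$ under either system. The three equations now give $pxp^*=pxp=x$. Conversely, $x=pxp^*$ gives $px=x$ and $xp^*=x$, because $p$ and $p^*$ are idempotent. Then $pp^*=p$, so $p=p^*$.

Finally, over $\mathbb C$ with the identity involution, and with $w=1$, each inverse has graph $Z$. The proof of Theorem A(2) therefore applies. $\square$

**Proposition 6.2.** Let $a,x$ lie in a nonzero unital $C^*$-algebra, and put $h=aa^*+x^*x$ and $k=a^*a+xx^*$. Then $x$ is the Moore–Penrose inverse of $a$ if and only if the quartic equation (5) holds. No single polynomial equation of lower degree has this property.

**Proof.** By Lemma 4.1 and (7), equation (5) is equivalent to
$$pa=a,\qquad px^*=x^*,\qquad qa^*=a^*,\qquad qx=x.$$
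These follow from the Penrose equations $axa=a$, $xax=x$, $p^*=p$, $q^*=q$. Conversely, the second and third give $pp^*=p^*$ and $qq^*=q^*$, so $p$ and $q$ are Hermitian. The first and fourth are $axa=a$ and $xax=x$.

On scalars the Moore–Penrose inverse has graph $Z$, so the proof of Theorem B(2) gives the lower bound. $\square$
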